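\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\cnt}{count}

\title{Batch orthogonal range mode and frequency selection\\ in $(n+Q)^{2-4/(7d)+o(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ colored points and $Q$ axis-parallel boxes in a fixed dimension $d$, we find the most frequent color of every box in deterministic worst-case time
\[
(n+Q)^{2-\frac{4}{7d}+o(1)}.
\]
For $d\ge2$ and $Q=n$, the previous exponent was $2-1/(2d)$, which is conditionally optimal for combinatorial algorithms. Our bound also covers the least frequent color, the $j$-th most frequent color, and the number of colors occurring at least $k$ times, where $j$ and $k$ may depend on the query. For paths in a tree it gives exponent $10/7$, improving the exponent of about $1.48$ known for modes and least frequent colors. The algorithm writes a threshold count as a periodic function summed over the colors, plus terms that are read from rounded frequencies, minus a sparse correction. The periodic sums become matrix products on the cells of an adaptive partition of the query space.
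\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of Batched Orthogonal Range Mode consists of colored points in $\mathbb R^d$ and a list of axis-parallel boxes. The task is to find a most frequent color in each box. We solve a more general selection problem. Order the colors present in a box by decreasing frequency, breaking ties by increasing identifier. A \emph{selection query} gives a box and a positive integer $j$, and asks for the $j$-th color in this order together with its frequency.

\begin{theorem}\label{thm:main}
Fix $d\ge1$. A batch of $Q$ selection queries on $n$ colored points in $\mathbb R^d$ can be answered in deterministic worst-case time
\[
(n+Q)^{2-\frac4{7d}+o(1)}.
\]
Within the same bound, a query may instead ask for a least frequent color present in its box, or for the number of colors whose frequency reaches a threshold given with the query. The exponent $2-4/(7d)$ can be lowered to $1.711$ for $d=2$, to $1.801$ for $d=3$, and to $2-0.649/d$ for all sufficiently large $d$.
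\end{theorem}

\begin{corollary}\label{cor:trees}
In a tree with $n$ colored vertices, $Q$ queries of these types on paths can be answered in deterministic worst-case time $(n+Q)^{10/7+o(1)}$.
\end{corollary}

Boxes are closed, and points may coincide. If a box contains fewer than $j$ colors, the algorithm reports this.

\paragraph{Previous work.}
Krizanc, Morin, and Smid~\cite{KMS} introduced mode queries on arrays and trees. Chan, Durocher, Larsen, Morrison, and Wilkinson~\cite{CDLMW} treated boxes in $\mathbb R^d$. Balancing preprocessing against query time in their structure answers $n$ queries in $\widetilde O(n^{2-1/(2d)})$ time. Jin and Xu~\cite[Theorem~3.1]{JX} proved that no combinatorial algorithm is polynomially faster, assuming the combinatorial $(2d+1)$-Clique hypothesis. To our knowledge, no polynomially faster algorithm of any kind was known for any $d\ge2$.

For modes in arrays, Vassilevska Williams and Xu~\cite{VX} went below exponent $3/2$ by fast matrix multiplication. After several improvements~\cite{GPVX,GH,Durr}, di Gravina~\cite{DG} reached $5-\sqrt{13}<1.395$. That exponent is smaller than $10/7$, so we claim no improvement in this special case. Least frequent colors, exact-frequency queries, and top-$k$ colors have been studied as data structure problems~\cite{CDSW,GJLT,DSST,Rata}. Gao and He~\cite{GH} answer $n$ path mode or path least-frequent queries in $\widetilde O(n^{(24+2\omega)/(17+\omega)})$ time, where $\omega$ is the matrix multiplication exponent. The table compares exponents for $Q=n$, with $\omega\le9/4$~\cite{OpenAI} substituted in the earlier bound.
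\begin{center}
\begin{tabular}{lcc}
\toprule
Queries & Previous & Here\\
\midrule
mode, rectangles in the plane & $1.75$ & $1.711$\\
mode, boxes in $\mathbb R^3$ & $1.833\ldots$ & $1.801$\\
mode, boxes in $\mathbb R^d$, large $d$ & $2-0.5/d$ & $2-0.649/d$\\
mode or least frequent color, tree paths & $1.480\ldots$ & $1.428\ldots$\\
\bottomrule
\end{tabular}
\end{center}
Our numerical exponents use the rectangular multiplication bound of Uzna\'nski~\cite{Uz}. Any bound $\omega<3$ already gives an exponent below $2-1/(2d)$. We do not claim that the exponents are optimal.

\paragraph{The method used here.}
We count the colors with frequency at least $k$. As a frequency $f$ increases, $\lfloor(f-k)/m\rfloor$ jumps at $k$ and at every other integer congruent to $k$ modulo $m$. We compare the sum of these floors with the same sum for slightly smaller, rounded frequencies. The difference counts the colors whose rounding crosses $k$, together with some false crossings. For a suitable $m$ the false crossings are few, and the rounded frequencies locate them. The only expensive quantity is then the sum of a periodic function over all colors.

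Computing modulo an integer and removing false matches with the help of rounded data is the approach of Chi, Duan, Xie, and Zhang~\cite{CDXZ} to monotone min-plus products. We choose the modulus by the small-prime method of Jin, Park, Saha, and Xu~\cite{JPSX}. Charging false matches only to requested outputs, and handling them by orthogonal range searching, appear in~\cite{DG}. The floor identity allows us to use arbitrary thresholds, with no monotone candidate matrix.

For $d\ge2$ there is a second difficulty. The frequency in a box is not a function of the lower corner plus a function of the upper corner, so there is no immediate matrix product. We partition the query space into cells on which this additive form holds for all but a few colors. The construction adapts the partition of Overmars and Yap~\cite{OY}.

\paragraph{Model and notation.}
Put $N=\max(2,n+Q)$. The machine is a word-RAM with words of $O(\log N)$ bits. Coordinates and color identifiers are only compared. Constants may depend on $d$, and instances of bounded size are solved by brute force. The symbols $\widetilde O$ and $\widehat O$ hide polylogarithmic and $N^{o(1)}$ factors. As usual with fast matrix multiplication, time $N^{\tau+o(1)}$ means that each $\eps>0$ admits an algorithm with time $O(N^{\tau+\eps})$.

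We use range trees~\cite{Bentley} in the following form. In fixed dimension, $s$ weighted points can be preprocessed deterministically in $\widetilde O(s)$ time. The total weight in a box is then found in polylogarithmic time, and the $t$ points in a box are listed in $\widetilde O(1+t)$ time.

\section{Threshold counts from periodic sums}\label{sec:threshold}

For the application to trees, we allow each point $p$ to carry a sign $w(p)\in\{-1,1\}$. Ordinary frequencies have all signs equal to $1$.

Number the sides of a box by $s=1,\ldots,2d$, with the $d$ lower sides first. For a lower side, sort the points by decreasing value of the relevant coordinate. For an upper side, sort them by increasing value. Break ties arbitrarily, and let $\pi_s(p)\in\{1,\ldots,n\}$ be the position of $p$. Represent a box by $q\in\{0,\ldots,n\}^{2d}$, where $q_s$ is the number of points satisfying the inequality of side $s$. The frequency of color $c$ is
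\[
f_c(q)=\sum_{p\text{ of color }c}w(p)\prod_{s=1}^{2d}\mathbf 1[\pi_s(p)\le q_s].
\]
This formula defines $f_c$ on all integer vectors. One range tree per color, built in total time $\widetilde O(n)$, evaluates any $f_c(q)$ in polylogarithmic time.

A \emph{threshold query} is a pair $(q,k)$, where $q$ represents a box and $k$ is an integer. We may assume $-n\le k\le n+1$. For a set $\C$ of colors, its answer is
\[
\cnt_\C(q,k)=\#\{c\in\C:f_c(q)\ge k\}.
\]
Let $\phi:\mathbb Z\to\mathbb Z$ have period $m$ and be given by a table of polynomially bounded values. The \emph{periodic sums} of $\phi$ are the numbers
\begin{equation}\label{eq:periodic}
\sum_{c\in\C}\phi\bigl(f_c(q)-k\bigr),
\end{equation}
one for each query in the batch. Set $L=2^{\lceil\sqrt{\log_2N}\rceil}$, so that $L=N^{o(1)}$.

\begin{theorem}[Threshold counting]\label{thm:threshold}
Let $\C$ consist of $r$ colors, each with fewer than $2v$ points. Let $1\le\lambda\le v\le N$ and $1\le P\le N$ be integers. Suppose that the periodic sums of any function with period at most $\lambda PL$ can be computed deterministically in time $S$. Then all values $\cnt_\C(q,k)$ in the batch can be computed deterministically in time
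\begin{equation}\label{eq:threshold-cost}
\widehat O\!\left(N+r(v/\lambda)^{2d}+\frac{Qr}{P}+S\right).
\end{equation}
They can also be computed, without periodic sums, in time $\widetilde O(N+rv^{2d})$.
\end{theorem}

\subsection{Rounded frequencies and their records}

\begin{lemma}\label{lem:round}
For each $c\in\C$ there is an integer-valued function $\tilde f_c$ on $\{0,\ldots,n\}^{2d}$ satisfying
\begin{equation}\label{eq:sandwich}
\tilde f_c(q)\le f_c(q)<\tilde f_c(q)+\lambda.
\end{equation}
Its domain is partitioned into $O((v/\lambda)^{2d})$ boxes on which it is constant. The boxes and values for all colors can be constructed in time $\widetilde O(n+r(v/\lambda)^{2d})$.
\end{lemma}
\begin{proof}
Put $b=\lceil\lambda/(4d)\rceil$. For a side $s$, let $z_1<z_2<\cdots$ be the values of $\pi_s$ on the points of color $c$. Take $0,z_b,z_{2b},\ldots$ as breakpoints. There are at most $1+2v/b=O(v/\lambda)$ of them. Let $q'_s$ be the largest breakpoint not exceeding $q_s$.

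At most $b-1$ points of color $c$ satisfy $q'_s<\pi_s(p)\le q_s$. Summing over the sides gives
\[
|f_c(q)-f_c(q')|\le2d(b-1)<\lambda/2.
\]
Hence $\tilde f_c(q)=f_c(q')-2d(b-1)$ satisfies \eqref{eq:sandwich}. The vectors with a given $q'$ form a box, whose value is found by one evaluation of $f_c$.
\end{proof}

A \emph{record} consists of a color, one of its boxes, and the value on that box. Each vector $q$ lies in exactly one record per color. Describe a record by its $4d$ box endpoints and its value. Then ``the record contains $q$ and has value at least $k$'' is an orthogonal range condition. For $\lambda=1$ we have $\tilde f_c=f_c$, so one range tree on the records proves the last assertion of Theorem~\ref{thm:threshold}.

\subsection{Deterministic choice of the modulus}

Given a modulus $m$, call $c\in\C$ a \emph{candidate} for the query $(q,k)$ if
\begin{equation}\label{eq:candidate}
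k+jm-\lambda<\tilde f_c(q)<k+jm
\qquad\text{for some integer }j\ne0.
\end{equation}
The case $j=0$ must be excluded, since every color may have frequency close to $k$.

\begin{lemma}\label{lem:modulus}
In deterministic time $\widehat O(N+S)$ one can find a multiple $m$ of $\lambda$, with $\lambda\le m\le\lambda PL$, for which the total number of candidates over all queries is $\widehat O(Qr/P)$.
\end{lemma}
\begin{proof}
Consider the multiset of $2Qr$ integers
\begin{equation}\label{eq:multiset}
\left\lfloor\frac{f_c(q)-k}{\lambda}\right\rfloor+e,
\qquad (q,k)\text{ in the batch},\quad c\in\C,\quad e\in\{0,1\}.
\end{equation}
They have absolute value at most $4N$, and we never list them. Let $X(\mu)$ count the nonzero members divisible by $\mu$. Let $Y(\mu)$ count all members divisible by $\mu$. The difference $Y(\mu)-X(\mu)$ is the number of zero members and does not depend on $\mu$.

Suppose that $m=\lambda\mu$ and that \eqref{eq:candidate} holds. By \eqref{eq:sandwich},
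\[
jm-\lambda<f_c(q)-k<jm+\lambda.
\]
The floor in \eqref{eq:multiset} is therefore $j\mu-1$ or $j\mu$. One choice of $e$ gives the nonzero multiple $j\mu$. Thus the number of candidates is at most $X(\mu)$.

We can compute $Y(\mu)$ by adding, over all queries, the periodic sums of
\[
\phi(t)=\sum_{e=0}^1\mathbf 1\bigl[\mu\text{ divides }\lfloor t/\lambda\rfloor+e\bigr].
\]
This function has period $\lambda\mu$. The time to write its table is included in $S$, as the table is part of the input of a periodic-sum computation.

Let $\mathcal P$ be the set of primes in $[L/2,L]$, which has size $\Omega(L/\log L)$. Start with $\mu=1$. While $\mu<P$, replace $\mu$ by $\mu\ell$, where $\ell\in\mathcal P$ minimizes $Y(\mu\ell)$. The same prime minimizes $X(\mu\ell)$. A nonzero member $u$ divisible by $\mu$ remains divisible by $\mu\ell$ only if $\ell$ divides $u/\mu$. This holds for at most $\log_2(4N)$ primes. Averaging gives
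\[
\min_{\ell\in\mathcal P}X(\mu\ell)
\le\frac{\log_2(4N)}{|\mathcal P|}X(\mu)
\le\frac KL X(\mu),\qquad K=O(\log^2N).
\]
The process stops after $t=O(\sqrt{\log N})$ steps, with $P\le\mu\le\min(PL,L^t)$. Hence
\[
X(\mu)\le2Qr(K/L)^t\le2QrK^t/P=\widehat O(Qr/P).
\]
There are at most $tL=N^{o(1)}$ periodic-sum computations, all with period at most $\lambda PL$. Return $m=\lambda\mu$.
\end{proof}

\subsection{Exact correction}

Fix the modulus of Lemma~\ref{lem:modulus} and a query $(q,k)$. We omit the argument $q$, and all sums range over $\C$. For integers $a\le b$,
\[
\left\lfloor\frac{b-k}m\right\rfloor-\left\lfloor\frac{a-k}m\right\rfloor
=\#\{j\in\mathbb Z:a<k+jm\le b\}.
\]
The contribution of $j=0$ is $\mathbf 1[b\ge k]-\mathbf 1[a\ge k]$. Taking $a=\tilde f_c$ and $b=f_c$ and summing gives
\begin{equation}\label{eq:identity}
\cnt_\C(q,k)=\#\{c:\tilde f_c\ge k\}
+\sum_c\left\lfloor\frac{f_c-k}m\right\rfloor
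-\sum_c\left\lfloor\frac{\tilde f_c-k}m\right\rfloor-E,
\end{equation}
where $E$ counts the pairs $(c,j)$ with $j\ne0$ and $\tilde f_c<k+jm\le f_c$. We compute the four terms separately.

Give a record of value $a$ the additional coordinate $a\bmod m\in\{0,\ldots,m-1\}$. Build range trees on the resulting points in dimension $4d+2$, with weights $1$ and $\lfloor a/m\rfloor$. The first term of \eqref{eq:identity} is a range count. The third term is obtained from a range sum and a range count, because
\[
\sum_c\left\lfloor\frac{\tilde f_c-k}m\right\rfloor
=\sum_c\left\lfloor\frac{\tilde f_c}m\right\rfloor
-r\left\lfloor\frac km\right\rfloor
-\#\{c:\tilde f_c\bmod m<k\bmod m\}.
\]
For the second term, use
\[
m\sum_c\left\lfloor\frac{f_c-k}m\right\rfloor
=\sum_cf_c-rk-\sum_c\bigl((f_c-k)\bmod m\bigr).
\]
The sum $\sum_cf_c$ is a range sum on the input points with colors in $\C$. The last sum is supplied for all queries by one periodic-sum computation.

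Every color contributing to $E$ is a candidate, since $\tilde f_c>f_c-\lambda\ge k+jm-\lambda$. As $m\ge\lambda$, the candidates correspond exactly to the records that contain $q$ and whose value $a$ satisfies
\[
a\equiv k-i\pmod m\ \text{ for some }1\le i<\lambda,
\qquad a\notin(k-\lambda,k).
\]
The first condition describes at most two intervals of residues. The second describes two intervals of values. At most four disjoint range queries therefore list the candidates. For each candidate, evaluate $f_c(q)$ and test the unique $j$ in \eqref{eq:candidate}. This determines $E$.

The records and range trees cost $\widetilde O(N+r(v/\lambda)^{2d})$. Listing and checking all candidates costs $\widehat O(Q+Qr/P)$. Together with Lemma~\ref{lem:modulus}, this proves Theorem~\ref{thm:threshold}.

\section{Periodic sums by adaptive cells and snapping}\label{sec:periodic}

Fix a rational number $\gamma$ with $1/(2d)\le\gamma<1/d$, and put
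\begin{equation}\label{eq:grid}
h=\lceil N^{\gamma/2}\rceil,\qquad g=h^2,\qquad D=\lceil N/g\rceil.
\end{equation}
We may assume $g\le N$, so $D=O(N/g)$. Our target time is $N^2/g=\Theta(N^{2-\gamma})$. Write $\omega(a,b,c)$ for the exponent of multiplying an $N^a\times N^b$ matrix by an $N^b\times N^c$ matrix over $\mathbb Q$. Define
\begin{equation}\label{eq:M}
M(\rho)=
\begin{cases}
\omega(\gamma,\rho,\gamma),&d=1,\\
d\gamma+\omega(d\gamma/2,\rho,d\gamma/2),&d\ge2.
\end{cases}
\end{equation}

\begin{theorem}[Periodic sums]\label{thm:periodic}
Fix $\rho>0$. If $|\C|=O(N^\rho)$ and $m\le N^{O(1)}$, the sums \eqref{eq:periodic} for a function of period $m$ can be computed deterministically in time
\[
\widehat O\bigl(N^2/g+mN^{M(\rho)}\bigr).
\]
\end{theorem}

\subsection{The cells}

Write a query vector as $q=(x,y)$, where $x$ contains the lower sides and $y$ the upper sides.

\begin{lemma}\label{lem:cells}
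In time $\widetilde O(N^2/g)$ one can assign to each query a \emph{base} $(x^0,y^0)$, \emph{snapped vectors} $\hat x,\hat y$, and a list of at most $3dD$ \emph{exceptional points}, such that
\begin{equation}\label{eq:separable}
f_c(x,y)=f_c(\hat x,y^0)+f_c(x^0,\hat y)-f_c(x^0,y^0)
\end{equation}
for every color $c$ with no exceptional point. For $d=1$ there is one base, and each of $\hat x,\hat y$ takes at most $g+1$ values. For $d\ge2$ there are $O(g^d)$ bases, and for a fixed base each of $\hat x,\hat y$ takes at most $h^d$ values.
\end{lemma}
\begin{proof}
Let $a_p(x)$ indicate that $\pi_s(p)\le x_s$ for all lower sides. Let $b_p(y)$ indicate that $\pi_s(p)\le y_s$ for all upper sides. For any base,
\begin{multline}\label{eq:mixed}
f_c(x,y)-f_c(x,y^0)-f_c(x^0,y)+f_c(x^0,y^0)\\
=\sum_{p\text{ of color }c}w(p)\bigl(a_p(x)-a_p(x^0)\bigr)\bigl(b_p(y)-b_p(y^0)\bigr).
\end{multline}
In both constructions below, $\hat q=(\hat x,\hat y)$ satisfies $0\le q_s-\hat q_s<D$ for each side. Declare $p$ exceptional if $\hat q_s<\pi_s(p)\le q_s$ for some $s$. This gives fewer than $2dD$ points. A color with none of these points has
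\[
f_c(\hat x,y^0)=f_c(x,y^0),\qquad f_c(x^0,\hat y)=f_c(x^0,y).
\]
It remains to cover the nonzero summands of \eqref{eq:mixed} by at most $dD$ further exceptional points.

Suppose $d=1$. Use the base $(n,n)$, and round $x$ and $y$ down to multiples of $D$. A nonzero summand would require $a_p(x)=b_p(y)=0$. Such a point would lie both to the left and to the right of the query interval. Thus no further points are needed.

Suppose $d\ge2$. Obtain $x^0$ by rounding each coordinate of $x$ down to a multiple of $hD$. Since $n\le h^2D$, there are at most $(h+1)^d$ possibilities. For each of them, form
\[
U(x^0)=\{p:x^0_s<\pi_s(p)<x^0_s+hD\text{ for some lower side }s\}.
\]
This set has at most $dhD$ points and contains every $p$ with $a_p(x)\ne a_p(x^0)$.

The cuts on the upper sides depend on $x^0$. For an upper side $s$, sort $U(x^0)$ by $\pi_s$. Place a cut at the $\pi_s$-value of every $D$-th point of this list. Also place a cut at every multiple of $hD$ in $[0,n]$. There are at most $(d+1)h+1$ cuts. Let $y^0_s$ be the largest cut not exceeding $y_s$. The total number of bases is $O(h^{2d})=O(g^d)$.

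If $b_p(y)\ne b_p(y^0)$, then $y^0_s<\pi_s(p)\le y_s$ for some upper side $s$. This interval contains no cut, so it contains fewer than $D$ points of $U(x^0)$. Declare these points exceptional, for each of the $d$ upper sides. They cover all nonzero summands of \eqref{eq:mixed}.

Finally, with $q^0=(x^0,y^0)$, set
\[
\hat q_s=q^0_s+D\left\lfloor\frac{q_s-q^0_s}D\right\rfloor.
\]
Since $0\le q_s-q^0_s<hD$, each coordinate has at most $h$ possible values for a fixed base.

Constructing and sorting all sets $U(x^0)$ costs $\widetilde O(h^{d+1}D)$. We have $h^{d+1}=O(N)$ because $\gamma<1/d$. The exceptional points of a query form at most $3d$ consecutive runs in sorted lists, and are listed in $\widetilde O(D)$ time. The total is $\widetilde O(ND)=\widetilde O(N^2/g)$.
\end{proof}

\subsection{One product per cell}

Group the queries by base. For each base, form matrices over $\mathbb Z[z]$ with entries
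\[
\mathcal A_{\hat x,c}=z^{f_c(\hat x,y^0)\bmod m},\qquad
\mathcal B_{c,\hat y}=z^{(f_c(x^0,\hat y)-f_c(x^0,y^0))\bmod m},\qquad c\in\C.
\]
Each exponent is found in polylogarithmic time. Let $\hat f_c$ denote the right-hand side of \eqref{eq:separable}. After reduction modulo $z^m-1$, the coefficient of $z^t$ in $(\mathcal A\mathcal B)_{\hat x,\hat y}$ is
\[
\#\{c\in\C:\hat f_c\equiv t\pmod m\}.
\]
One cyclic correlation with the table of $\phi$ gives $\sum_c\phi(\hat f_c-k)$ for all residues of $k$. It costs $\widetilde O(m)$ per matrix entry.

For each query, read the appropriate sum. Then add $\phi(f_c(q)-k)-\phi(\hat f_c-k)$ once for every distinct color $c\in\C$ among its exceptional points. The result is exact by Lemma~\ref{lem:cells}. These adjustments cost $\widetilde O(QD)$ in total.

For $d=1$ there is one product, with outer dimensions $O(N^\gamma)$. For $d\ge2$ there are $O(N^{d\gamma})$ products, with outer dimensions $O(N^{d\gamma/2})$. The inner dimension is $O(N^\rho)$. By Lemma~\ref{lem:polynomial} below, their total cost is $\widehat O(mN^{M(\rho)})$. Since $\omega(a,\rho,a)\ge\max(a+\rho,2a)$, this also covers the construction of the operands and the correlations. Theorem~\ref{thm:periodic} follows.

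\section{Rectangular multiplication bounds and integer arithmetic}\label{sec:mm}

Uzna\'nski~\cite[Corollary~1.2]{Uz} proves that, over every field of characteristic zero,
\[
\omega(1,\beta,1)\le1+\beta+\frac1{4\beta}\qquad(\beta\ge1/2).
\]
The case $\beta=1$ is the bound $\omega\le9/4$ of~\cite{OpenAI}. Rescaling gives
\begin{equation}\label{eq:rect}
\omega(a,\rho,a)\le a+\rho+\frac{a^2}{4\rho}\qquad(\rho\ge a/2>0).
\end{equation}

\begin{lemma}\label{lem:polynomial}
Fix $a,\rho,\eps>0$, and let $m\le N^{O(1)}$. An $O(N^a)\times O(N^\rho)$ matrix and an $O(N^\rho)\times O(N^a)$ matrix with entries in $\{1,z,\ldots,z^{m-1}\}$ can be multiplied over $\mathbb Z[z]$ in deterministic word-RAM time $O(mN^{\omega(a,\rho,a)+\eps})$.
\end{lemma}
\begin{proof}
Each output coefficient is a nonnegative integer bounded by the inner dimension. Substitute for $z$ the least power of two exceeding that dimension. The entries become integers of $O(m\log N)$ bits, and the output coefficients can be read from the digits of their matrix product.

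By the standard characterization of the exponent, some fixed bilinear identity over $\mathbb Q$, applied recursively to depth $O(\log N)$, uses $O(N^{\omega(a,\rho,a)+\eps/2})$ operations. Clear its denominators. The recursion then works over the integers and returns the product times a known positive integer of $O(\log N)$ bits, which we divide out. Every intermediate integer has $O(m\log N)$ bits, since the identity has constant coefficients and the depth is logarithmic. Each operation costs $\widetilde O(m)$ by fast integer arithmetic.
\end{proof}

\section{The running time over all scales}\label{sec:time}

Keep the parameters \eqref{eq:grid}, and set
\[
\alpha=\frac{1-\gamma}{2d-1},\qquad v_0=(N/g)^{1/(2d-1)}=\Theta(N^\alpha).
\]
Call a rational $\gamma\in[1/(2d),1/d)$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
\gamma-\alpha+M(1-\alpha)\le2-\gamma.
\end{equation}

\begin{theorem}\label{thm:count}
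If $\gamma$ is admissible, any batch of threshold queries on signed colored points can be answered, for the full set of colors, in deterministic time $N^{2-\gamma+o(1)}$.
\end{theorem}

For each power of two $v\le n$, let $\C_v$ contain the colors with at least $v$ and fewer than $2v$ points, ignoring signs. Then $r=|\C_v|\le N/v$. These $O(\log N)$ classes partition the colors, so their threshold counts add. It suffices to process each class in time $\widehat O(N^2/g)$.

\subsection{The outer scales}

If $v>g$, evaluate $f_c(q)$ for every query and every $c\in\C_v$. This costs $\widetilde O(QN/v)\le\widetilde O(N^2/g)$.

If $v\le v_0$, use the last assertion of Theorem~\ref{thm:threshold}. Its cost is within the same bound, because $rv^{2d}\le Nv_0^{2d-1}=N^2/g$.

\subsection{The intermediate scales}

For $v_0<v\le g$, apply Theorem~\ref{thm:threshold} with
\[
\lambda=\left\lceil\left(\frac{gv^{2d-1}}N\right)^{1/(2d)}\right\rceil
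=\left\lceil(v/v_0)^{1-1/(2d)}\right\rceil,
\qquad P=\lceil g/v\rceil.
\]
All parameters are found by comparisons of integer powers. Since $v_0\ge1$, we have $1\le\lambda\le v$. The record and candidate terms in \eqref{eq:threshold-cost} satisfy
\[
r(v/\lambda)^{2d}\le\frac{Nv^{2d-1}}{\lambda^{2d}}\le\frac{N^2}g,
\qquad
\frac{Qr}P\le\frac{N^2}{vP}\le\frac{N^2}g.
\]
Also $\lambda\le2v/v_0$ and $P\le2g/v$, so
\[
\lambda P\le4g/v_0=O(N^{\gamma-\alpha}).
\]
The number of colors is $O(N^{1-\alpha})$. Theorem~\ref{thm:periodic} therefore supplies every required periodic-sum computation in time
\[
S=\widehat O\bigl(N^2/g+N^{\gamma-\alpha+M(1-\alpha)}\bigr).
\]
By \eqref{eq:admissible}, this is $\widehat O(N^2/g)$. The proof of Theorem~\ref{thm:count} is complete.

\subsection{Admissible parameters}\label{sec:parameters}

For $d=1$, take $\gamma=4/7$. Then $\alpha=3/7$, and the left side of \eqref{eq:admissible} is at most
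\[
\frac17+\frac94\cdot\frac47=\frac{10}7=2-\gamma.
\]

For $d\ge2$, put $\xi=d\gamma<1$. We have $1-\alpha\ge2/3$, so \eqref{eq:rect} applies with $a=\xi/2$ and $\rho=1-\alpha$. Using $\gamma-\alpha=(2\xi-1)/(2d-1)$, we see that \eqref{eq:admissible} follows from
\begin{equation}\label{eq:Psi}
\Psi:=\frac{4\xi-2}{2d-1}+\frac{3\xi}2+\frac{\xi^2}{16(1-\alpha)}\le1.
\end{equation}
For $\xi=4/7$ and every $d\ge2$,
\[
\Psi\le\frac2{21}+\frac67+\frac3{98}=\frac{289}{294}<1.
\]
Thus $\gamma=4/(7d)$ is admissible in every dimension. The sharper choices in dimensions two and three are checked below. All displayed decimals are exact values or strict upper bounds.
\[
\begin{array}{c|c|c|c|c|c|c}
d&\gamma&\alpha&\frac{4\xi-2}{2d-1}&\frac{3\xi}2&\frac{\xi^2}{16(1-\alpha)}&\Psi\\\hline
2&0.289&0.237&0.104&0.867&<0.0274&<0.9984\\
3&0.199&0.1602&0.0776&0.8955&<0.0266&<0.9997
\end{array}
\]
For $\xi=0.649$, the value of $\Psi$ tends to $3\xi/2+\xi^2/16<0.9999$ as $d\to\infty$. Hence $\gamma=0.649/d$ is admissible for all sufficiently large $d$.

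The existence of a polynomial improvement does not depend on \eqref{eq:rect}. At $\gamma=1/(2d)$ we have $\alpha=\gamma$, and the naive bound $\omega(a,\rho,a)\le2a+\rho$ makes the two sides of \eqref{eq:admissible} equal. Splitting the products into square blocks and using any $\omega<3$ makes the inequality strict. By continuity, a larger rational $\gamma$ is then admissible.

\section{From threshold counts to frequencies and colors}\label{sec:selection}

Assume that every color has nonnegative frequency in every query box. This is automatic when all signs are positive. Fix an admissible $\gamma$, and write $\cnt$ for the threshold count over all colors.

The number of colors present in a box is $\cnt(q,1)$. It tells us whether a requested rank $j$ exists. A mode query has $j=1$, and a least-frequent query has $j=\cnt(q,1)$ if this number is positive. The frequency of the $j$-th color is
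\[
k^*=\max\{k\ge1:\cnt(q,k)\ge j\}.
\]
Simultaneous binary search finds $k^*$ for all queries with $O(\log N)$ threshold batches. Put $j^*=j-\cnt(q,k^*+1)$. The required color has the $j^*$-th smallest identifier among the colors of frequency exactly $k^*$.

We find it by halving the palette, as is done for modes in~\cite[Section~7]{DG}. Build a balanced binary tree on the sorted identifiers, and send all queries to its root. At an internal node, let $\C'$ be the colors of the left child. On the points with colors in $\C'$, compute
\[
e=\cnt_{\C'}(q,k^*)-\cnt_{\C'}(q,k^*+1)
\]
for each query at that node. Each such call recomputes the rank representation of its boxes. If $j^*\le e$, send the query to the left child. Otherwise subtract $e$ from $j^*$ and send it to the right child. Discarding other colors does not change the frequency of a retained color. Thus $j^*$ always gives the position of the required color among the colors of frequency $k^*$ at the current node. The leaf reached is the answer.

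At a fixed depth, each point takes part in at most one call and each query contributes at most two threshold queries. The sizes $N_1,N_2,\ldots$ of the calls therefore sum to $O(N)$. For every $\eps>0$, since $2-\gamma+\eps\ge1$,
\[
\sum_iN_i^{2-\gamma+\eps}\le\Bigl(\sum_iN_i\Bigr)^{2-\gamma+\eps}=O(N^{2-\gamma+\eps}).
\]
There are $O(\log N)$ depths. Theorem~\ref{thm:count} and the parameters of Section~\ref{sec:parameters} now prove Theorem~\ref{thm:main}.

\section{Paths in a tree}\label{sec:trees}

Take a centroid decomposition of the tree. Its components have total size $O(n\log n)$. Assign each query path to the first centroid that lies on it. The whole path is contained in the component of that centroid.

Root a component at its centroid $z$ and traverse it depth first. For each vertex other than $z$, write its color with sign $+1$ on entry and with sign $-1$ on exit. Call the resulting sequence $W$. In the prefix of $W$ ending at the entry of $u$, all completed visits cancel. Its signed frequencies are therefore those of the path from $z$ to $u$, with $z$ omitted.

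Concatenate the reverse of $W$ with its signs unchanged, the color of $z$ with sign $+1$, and $W$. Represent a path from $u$ to $u'$ through $z$ by the interval that starts at the entry of $u$ in the reversed copy and ends at the entry of $u'$ in the forward copy. An endpoint equal to $z$ is represented by the middle position. This interval consists of the two prefixes and one copy of $z$, so its signed frequencies equal the frequencies on the path. In particular, they are nonnegative.

Placing the sequences of all components one after another gives $O(n\log n)$ signed points on a line and $Q$ intervals, in time $\widetilde O(N)$. Theorem~\ref{thm:count} with $d=1$ and $\gamma=4/7$, followed by Section~\ref{sec:selection}, proves Corollary~\ref{cor:trees}.

\end{document}
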